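# Additive decomposition of damped quantum search operations and the minimum load of the Grover-type algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The state reached by $k$ Grover iterations is known to be a linear combination of the initial database state and the state produced by one oracle operation. We extend this additive decomposition to a search that is damped by a matrix acting on a small quantum memory. We use it to reduce the mean number $Q$ of oracle calls needed to find a target with certainty. When the fraction $\lambda$ of targets is unknown, one memory qubit gives $Q\le 1.0032/\sqrt\lambda+3$. This coefficient is below the best previous one, and we prove that no quantum algorithm has a coefficient below 1. When $\lambda$ is known, we determine the minimum of $Q$ over all quantum algorithms exactly, for every database size and every number of targets. We also find the largest probability with which a shortcut using $k$ calls can deliver a certified target.

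## I. INTRODUCTION

A Grover-type search [1] finds one of $M$ target states among $N=2^n$ unordered basis states by alternating an oracle operation with a diffusion operation. If $\lambda=M/N$ is known, phase matching makes the outcome certain after about $\pi/(4\sqrt\lambda)$ iterations [2,3]. Toyama and van Dijk [4] showed that the final state can be written additively, in terms of the identity and a single oracle operator, and they proposed a shortcut gate on this basis. Their additive operator is not unitary, however, and their gate is assembled by someone who knows the oracle. For a black-box oracle, known lower bounds exclude a shortcut that always succeeds after one call when $\lambda$ is small [5–7].

The *mean* number of calls, which we call the load, can nevertheless be reduced. For known $\lambda$, early measurement and restarting give about $0.69/\sqrt\lambda$ [8]. Damping by weak measurements was studied in Refs. [9,10]. With this method Fang and Heunen [11] obtained the smallest leading coefficients of which we are aware. For known $\lambda$ their load is asymptotically $(\pi/8+1/4)/\sqrt\lambda$, which they showed to be the infimum within a family of one-checkpoint protocols. For unknown $\lambda$ they used a measurement of strength $b/k$ at the $k$th step and found about $1.01/\sqrt\lambda$ at $b\simeq5.2$. They left the optimality of this schedule open. Senge [12] reported a restart schedule for unknown $\lambda$ with load at most $1.1676/\sqrt\lambda$ throughout $\lambda\le1/4$.

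Our aim is to find how far the load can be reduced by any quantum algorithm. We first extend the decomposition of Ref. [4] to a damped search in which the damping factor is a matrix. The state is then a sum of differently damped components, which interfere if the matrix is not normal. For unknown $\lambda$ this gives the coefficient $38\pi/119<1.0032$, which is smaller than that of every schedule in the family of Ref. [11]. We next prove that the coefficient of every algorithm is at least 1. The optimal coefficient is thereby fixed to within 0.32%.

For known $\lambda$ we solve the problem completely. We obtain the minimum load in closed form for all $N$ and $M$, and it follows that $\pi/8+1/4$ cannot be improved by any algorithm. We also show that the best one-call shortcut succeeds with probability exactly $4\lambda$ when $\lambda\le1/4$.

Section II contains a short review and the new decomposition. Sections III and IV treat unknown and known $\lambda$, respectively, and Sec. V summarizes the results. Appendix A works out the case $N=8$, and Appendix B examines damping without a memory.

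## II. ADDITIVE DECOMPOSITION SCHEME OF A DAMPED SEARCH

### A. Iterative search and its load

Let $|T\rangle$ and $|R\rangle$ be the uniform superpositions of the target and non-target states. The initial state is $|\phi_0\rangle=\sqrt{1-\lambda}\,|R\rangle+\sqrt\lambda\,|T\rangle$. We write $P_0=|\phi_0\rangle\langle\phi_0|$, and $P_T$ for the projector on the targets. The oracle and diffusion operators are

$$U(\alpha)=I-(1-e^{i\alpha})P_T,\qquad W(-\alpha)=e^{-i\alpha}I+(1-e^{-i\alpha})P_0. \tag{1}$$

For $G(\alpha)=W(-\alpha)U(\alpha)$, the decomposition of Ref. [4] can be put in the form

$$G^k(\alpha)|\phi_0\rangle=[f_{k+1}I-f_kU(-\alpha)]|\phi_0\rangle,\qquad f_k=\frac{\sin k\theta}{\sin\theta}, \tag{2}$$

with $\cos\theta=1-\lambda(1-\cos\alpha)$.

Our constructions need only $\alpha=\pi$, and we drop this argument. From here on $\lambda=\sin^2(\theta/2)$, $c=\cos\theta$ and $s=\sin\theta=2\sqrt{\lambda(1-\lambda)}$. With $|\phi_\perp\rangle=\sqrt{1-\lambda}\,|T\rangle-\sqrt\lambda\,|R\rangle$, the operator $G$ acts as a rotation,

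$$|\gamma\rangle\equiv\cos\gamma\,|\phi_0\rangle+\sin\gamma\,|\phi_\perp\rangle,\qquad G|\gamma\rangle=|\gamma+\theta\rangle. \tag{3}$$

The state $|T\rangle$ lies at the angle $\gamma_T=(\pi-\theta)/2$.

For the lower bounds we must describe an arbitrary algorithm. Let $x\in\{0,1\}^N$, with $x_i=1$ when $i$ is a target. A call is the operator

$$O_x=I+\sum_i x_i\,|i\rangle\langle i|\otimes(V-I), \tag{4}$$

where $V$ is any unitary on an arbitrary work space and may change from call to call. This includes $U(\alpha)$, its controlled versions, and the standard bit-flip oracle. The searches constructed below use only the last of these.

The algorithm starts in a fixed unit vector $\psi_0$. After each call it either continues or stops with an answer $i$. The unnormalized states of these branches are

$$\psi_{t+1}^x=K^{(t)}O_x\psi_t^x,\qquad \zeta_{t+1,i}^x=L_i^{(t)}O_x\psi_t^x, \tag{5}$$

where $K^{(t)}$ and $L^{(t)}_i$ do not depend on $x$ and $K^{(t)\dagger}K^{(t)}+\sum_iL_i^{(t)\dagger}L_i^{(t)}=I$. Every adaptive algorithm takes this form when its random choices and measurement records are kept in the work space.

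A *search with certainty* satisfies $\zeta^x_{t,i}=0$ whenever $x$ is an allowed input and $x_i=0$. Its load is

$$Q(x)=\sum_{t\ge0}\|\psi_t^x\|^2. \tag{6}$$

We denote by $Q_M$ the average of $Q(x)$ over all sets of $M$ targets. Every call is counted in full, including calls that verify an answer. This differs from the measure of Ref. [13], which charges a controlled call only for the part of the state on which it acts.

Let $\mathbb E$ be an average over $x$ with $\mathbb E\,x_i=\lambda$ for all $i$. Since $\|V-I\|\le2$, every fixed unit vector $\xi$ satisfies

$$\mathbb E\|(O_x-I)\xi\|^2\le4\lambda. \tag{7}$$

The same holds for $O_x^\dagger$.

### B. Additive decomposition with a damping matrix

We attach an $m$-dimensional memory to the register. We choose a real $m\times m$ matrix $\Lambda$ and a real unit vector $\chi$ such that

$$\Lambda+\Lambda^T\ge0,\qquad \chi=\sum_{j=1}^me_j,\qquad \Lambda e_j=2\nu_je_j,\qquad \nu_j>\tfrac12. \tag{8}$$

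The real eigenvectors $e_j$ need not be orthogonal or normalized. For $k\ge1$ put $\eta_k=k(k+\Lambda)^{-1}$. The first condition gives $\|(k+\Lambda)v\|\ge k\|v\|$, so that $\|\eta_k\|\le1$. Hence

$$K_k=P_0\otimes I+(I-P_0)\otimes\eta_k,\qquad L_k=(I-P_0)\otimes(I-\eta_k^T\eta_k)^{1/2} \tag{9}$$

define a two-outcome measurement. It uses neither the oracle nor the value of $\lambda$.

The damped search starts in $|\Phi_0\rangle=|\phi_0\rangle\otimes\chi$. Its $k$th step is $G$ followed by the measurement (9), and it ends at the first outcome $L_k$. At that moment the register is in the state $|\phi_\perp\rangle$. The unnormalized state that survives $k$ steps is $|\Phi_k\rangle=K_kG|\Phi_{k-1}\rangle$.

On $-1<y<1$ we define

$$\rho(y)=\sum_j\rho_{\nu_j}(y)\,e_j,\qquad \rho_\nu(y)=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}(1-y^2)^{\nu-1}. \tag{10}$$

Each $\rho_\nu$ is an even probability density, and Eq. (8) gives

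$$\frac{d}{dy}\left[(1-y^2)\rho(y)\right]=-y\Lambda\rho(y). \tag{11}$$

We now show that, with $z=c+isy$,

$$|\Phi_k\rangle=\int_{-1}^1z^k\,\big(|\phi_0\rangle-iy|\phi_\perp\rangle\big)\otimes\rho(y)\,dy. \tag{12}$$

For $k=0$ this follows from $\int\rho\,dy=\chi$ and $\int y\rho\,dy=0$. Suppose that it holds for $k-1$. By Eq. (3), $G$ maps $|\phi_0\rangle-iy|\phi_\perp\rangle$ to $z|\phi_0\rangle+(s-icy)|\phi_\perp\rangle$. The coefficient of $|\phi_0\rangle$ is thus already the required one, and $K_k$ does not change it.

For the other coefficient we use $s-icy=s(1-y^2)-iyz$ and $sz^{k-1}=-(i/k)\,\partial_yz^k$. An integration by parts, in which the boundary terms vanish, and Eq. (11) give

$$\int z^{k-1}(s-icy)\rho\,dy=-i\left(1+\frac\Lambda k\right)\int yz^k\rho\,dy. \tag{13}$$

Multiplication by $\eta_k$ cancels the matrix factor, and Eq. (12) is established.

Since $U|\phi_0\rangle=c|\phi_0\rangle-s|\phi_\perp\rangle$, the result can also be written with a single oracle operator,

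$$|\Phi_k\rangle=|\phi_0\rangle\otimes g_k+U|\phi_0\rangle\otimes h_k,\qquad h_k=\frac is\int yz^k\rho\,dy,\quad g_k=\int z^k\rho\,dy-c\,h_k. \tag{14}$$

For $m=1$ the derivation holds for every $\nu>0$. As $\nu\to0$ the damping disappears, $\rho_\nu$ concentrates at $y=\pm1$, and Eq. (14) becomes Eq. (2) with $\alpha=\pi$. In general, $\int z^k\rho_\nu\,dy$ is the classical integral representation of a normalized Gegenbauer polynomial [14].

### C. Mean number of iterations

The mean number of steps of the damped search is $\Sigma(\theta)=\sum_{k\ge0}\|\Phi_k\|^2$. We show that for all $0<\theta<\pi$

$$\Sigma(\theta)\le\frac{2C}{s},\qquad C\equiv\frac\pi2\int_{-1}^1(1+y^2)\|\rho(y)\|^2dy. \tag{15}$$

We insert Eq. (12) and sum the geometric series. With $z'=c+isy'$, this gives

$$\Sigma(\theta)=\iint\frac{(1+yy')\,\rho(y)\cdot\rho(y')}{1-z\bar z'}\,dy\,dy'. \tag{16}$$

The interchange of sum and integral is allowed because $1-|zz'|\ge s^2\sqrt{(1-y^2)(1-y'^2)}$ and $\nu_j>1/2$.

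Since $\Sigma$ is real, we may replace $1/(1-z\bar z')$ by its real part,

$$\frac{1-yy'}{s^2(1-yy')^2+c^2(y-y')^2}.$$

We substitute $y=\tanh p$ and introduce the $2m$-component vector $A(p)=(\rho(y),\,y\rho(y))/\cosh p$. Then

$$\Sigma(\theta)=\iint B_s(p-p')\,A(p)\cdot A(p')\,dp\,dp',\qquad B_s(p)=\frac{\cosh p}{s^2+\sinh^2p}. \tag{17}$$

The kernel is positive, $\int B_s\,dp=\pi/s$, and $\int\|A\|^2dp=2C/\pi$. Equation (15) now follows from $2A(p)\cdot A(p')\le\|A(p)\|^2+\|A(p')\|^2$.

As $s\to0$, the probability density $sB_s/\pi$ concentrates at $p=0$, so that $s\Sigma\to2C$. The coefficient in Eq. (15) is therefore exact.

## III. SEARCH WITH CERTAINTY FOR UNKNOWN $\lambda$

### A. Construction of a search suggested by the decomposition

We take one memory qubit and choose

$$\Lambda=\begin{pmatrix}2&4\sqrt2\\0&4\end{pmatrix},\qquad e_1=\frac1{\sqrt{51}}\begin{pmatrix}3\sqrt2\\0\end{pmatrix},\qquad e_2=\frac1{\sqrt{51}}\begin{pmatrix}2\sqrt2\\1\end{pmatrix}. \tag{18}$$

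The matrix $\Lambda+\Lambda^T$ has eigenvalues 0 and 12, and $\chi=e_1+e_2$ has unit norm. Equation (8) thus holds, with $\nu_1=1$ and $\nu_2=2$. The scalar products $e_1\cdot e_1$, $e_1\cdot e_2$ and $e_2\cdot e_2$ are $6/17$, $4/17$ and $3/17$.

The two densities are $\rho_1=\frac12$ and $\rho_2=\frac34(1-y^2)$. The integrals $\frac\pi2\int(1+y^2)\rho_j\rho_l\,dy$ equal $\pi/3$, $3\pi/10$ and $12\pi/35$ for $(j,l)=(1,1)$, $(1,2)$ and $(2,2)$. Hence

$$C=\frac6{17}\cdot\frac\pi3+\frac8{17}\cdot\frac{3\pi}{10}+\frac3{17}\cdot\frac{12\pi}{35}=\frac{38\pi}{119}<1.0032. \tag{19}$$

The complete search has three stages. A *test* means one call followed by a measurement of the oracle's answer bit.

1. Test $|\phi_0\rangle$, and stop if a target is indicated.
2. Run the damped search of Sec. II B with the choice (18).
3. Test the resulting state $|\phi_\perp\rangle$. If this fails, test fresh copies of $|\phi_0\rangle$ until one succeeds.

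The final state is $|T\rangle$ in every case. Stage 2 is reached with probability $1-\lambda$. The first test of stage 3 fails with probability $\lambda$, so this stage uses $1+\lambda\cdot\lambda^{-1}=2$ calls on average. Therefore $Q=1+(1-\lambda)(\Sigma+2)$ for $\lambda<1$, and $Q=1$ for $\lambda=1$. By Eq. (15), every nonempty set of targets satisfies

$$Q\le\frac{38\pi}{119}\sqrt{\frac{1-\lambda}{\lambda}}+3. \tag{20}$$

The gain comes from interference. Taken separately, the two components have the coefficients $\pi/3\simeq1.047$ and $12\pi/35\simeq1.077$, whereas their cross term is $3\pi/10\simeq0.942$. A random choice between two schedules corresponds to orthogonal $e_1$ and $e_2$ and has no cross term.

For $m=1$, Eq. (15) reproduces the coefficients of Ref. [11], with $b=4\nu$. Their value at $b=5.2$ is 1.0090. In Appendix B we prove that all of them exceed $38\pi/119$.

### B. Lower bound for an arbitrary search

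Consider any search with certainty for which all $x\ne0$ are allowed, with $N\ge4$. We show that, for any constants $C',D\ge0$,

$$Q_M\le C'\sqrt{N/M}+D\ \ \text{for all }M\ge1\quad\Longrightarrow\quad C'\ge\frac{\ln N-4-\pi D}{\ln N+4}. \tag{21}$$

The idea is to bound the load, averaged over $\theta$, from below by the energy of a function that rises from 0 to 1 across a right-angled wedge.

First we examine the run with no target, $x=0$. Put $\tau=\lfloor\sqrt N\rfloor$, so that $\tau\le N-2$. By Eqs. (4) and (5), $\psi_t^x$ and $\zeta^x_{t,i}$ are multilinear polynomials in $x$ of degree at most $t$, as in the polynomial method [15]. For $t\le\tau$ the degree is below $N-1$, and therefore

$$\sum_{x:\,x_i=0}(-1)^{|x|}\zeta_{t,i}^x=0,$$

where $|x|$ is the number of targets. All terms with $x\neq0$ vanish by certainty, so $\zeta^0_{t,i}=0$ as well. Since $O_0=I$, it follows that $\|\psi^0_t\|=1$ for $t\le\tau$, and that $\langle\psi_{t+1}^0|\psi_{t+1}^x\rangle=\langle\psi_t^0|O_x\psi_t^x\rangle$ for $t<\tau$.

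Next we let the $x_i$ be independent with mean $\lambda=\sin^2(\theta/2)$, and define

$$S_t(\theta)=\mathbb E\|\psi_t^x\|^2,\qquad a_t(\theta)=\mathrm{Re}\,\mathbb E\langle\psi_t^0|\psi_t^x\rangle .$$

Families of vectors indexed by $x$ form a real Hilbert space with the scalar product $\mathrm{Re}\,\mathbb E\langle\cdot|\cdot\rangle$. In this space $\xi=\psi^0_t$ and $\xi'=O_x^\dagger\psi_t^0$ are unit vectors, and their scalar products with $\psi_t^x$ are $a_t$ and $a_{t+1}$. The vectors $\xi+\xi'$ and $\xi-\xi'$ are orthogonal. Their squared norms are at most 4 and, by Eq. (7), at most $4\lambda$. Bessel's inequality then gives, for $t<\tau$,

$$S_t\ge\frac{(a_{t+1}+a_t)^2}{4}+\frac{(a_{t+1}-a_t)^2}{4\lambda}. \tag{22}$$

The function $a_t$ is a polynomial of degree at most $t$ in $\lambda$, and it equals 1 at $\lambda=0$. Hence $a_t=\sum_{|j|\le t}b_{t,j}e^{ij\theta}$, with real coefficients whose sum is 1. We put

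$$F(t,j+\tfrac12)=\sum_{l\le j}b_{t,l},\qquad J_{t,j}=F(t+1,j+\tfrac12)-F(t,j+\tfrac12).$$

Only finitely many $J_{t,j}$ are nonzero, and $a_{t+1}-a_t=(1-e^{i\theta})\sum_jJ_{t,j}e^{ij\theta}$. Since $|1-e^{i\theta}|^2=4\lambda$, Parseval's identity turns Eq. (22) into

$$\frac1\pi\int_0^\pi S_t\,d\theta\ge\sum_j\left[\Big(\frac{b_{t,j}+b_{t+1,j}}2\Big)^2+J_{t,j}^2\right]. \tag{23}$$

We extend $F$ to the strip $0\le u\le\tau$ of the $(u,v)$ plane by bilinear interpolation in each cell $[t,t+1]\times[j-\frac12,j+\frac12]$. In such a cell $\partial_vF$ runs linearly from $b_{t,j}$ to $b_{t+1,j}$, and $\partial_uF$ runs linearly from $J_{t,j-1}$ to $J_{t,j}$. Both increments equal $\delta=b_{t+1,j}-b_{t,j}$. Thus

$$\iint_{\rm cell}|\nabla F|^2=\Big(\frac{b_{t,j}+b_{t+1,j}}2\Big)^2+\frac{J_{t,j-1}^2+J_{t,j}^2}2-\frac{\delta^2}{12}. \tag{24}$$

The sum of Eq. (24) over $j$ is at most the right-hand side of Eq. (23).

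By construction, $F=1$ for $v\ge u+\frac32$ and $F=0$ for $v\le-u-\frac32$. We apply the classical length–area argument [16] to the wedge between these two lines. Consider the quarter circle of radius $r$ about its apex $(-\frac32,0)$. It lies in the strip when $3/\sqrt2\le r\le\tau+\frac32$. Along it $F$ changes by 1 over a length $\pi r/2$, so the integral of $|\nabla F|^2$ along it is at least $2/(\pi r)$ by the Schwarz inequality. Integration over $r$ yields

$$\frac1\pi\int_0^\pi\sum_{t<\tau}S_t\,d\theta\ \ge\ \frac2\pi\ln\frac{\sqrt2\,(\tau+\frac32)}3\ \ge\ \frac1\pi\ln\frac{2N}9. \tag{25}$$

Finally we return to fixed numbers of targets. When $\theta$ is uniform on $[0,\pi]$, the probability of exactly $M$ targets is the beta integral

$$w_M=\binom NM\frac1\pi\int_0^\pi\lambda^M(1-\lambda)^{N-M}d\theta=4^{-N}\binom{2M}M\binom{2N-2M}{N-M}.$$

All target sets of that size are equally likely. The left-hand side of Eq. (25) is therefore at most $w_0\tau+\sum_{M\ge1}w_MQ_M$. From $\binom{2l}l\le4^l/\sqrt{\pi l}$ we have $w_0=w_N\le1/\sqrt{\pi N}$. As $\ln\frac92+\sqrt\pi<4$, we obtain

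$$\sum_{M=1}^Nw_MQ_M\ge\frac{\ln N-4}\pi. \tag{26}$$

For $0<M<N$ the same estimate gives

$$\pi w_M\sqrt{\frac NM}\le\frac1{M\sqrt{1-M/N}}\le\frac1M+\frac1{\sqrt{N(N-M)}}.$$

The two terms on the right sum to at most $\ln N+1$ and 2, and $\pi w_N\le1$. Hence

$$\sum_{M=1}^Nw_M\sqrt{\frac NM}\le\frac{\ln N+4}\pi. \tag{27}$$

Equations (26) and (27) prove Eq. (21).

The bound also applies to searches for which only $Q_M\le[C'+o(1)]\sqrt{N/M}$ as $M/N\to0$ is asserted. Testing a random item after every $l$ calls multiplies the load by at most $1+1/l$ and keeps it at most $(l+1)N/M$. For any $\epsilon>0$, the modified search thus satisfies the hypothesis of Eq. (21) with the coefficient $(1+1/l)(C'+\epsilon)$ and some $D$ independent of $N$. Letting $N\to\infty$, and then $l\to\infty$ and $\epsilon\to0$, gives $C'\ge1$.

Together with Eq. (20), this shows that the infimum $C_{\rm opt}$ of the attainable coefficients satisfies

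$$1\le C_{\rm opt}\le\frac{38\pi}{119}<1.0032. \tag{28}$$

## IV. SEARCH WITH CERTAINTY FOR KNOWN $\lambda$

### A. Construction of a shortcut from additive operators

For $1/4\le\lambda<1$ the exact search needs one call [3], which is the minimum. We therefore assume $0<\lambda<1/4$, that is, $\theta<\pi/3$. Define

$$\Delta(\gamma)=\cos^2\gamma-\lambda=\cos(\gamma+\tfrac\theta2)\cos(\gamma-\tfrac\theta2). \tag{29}$$

This function decreases on $[0,\pi/2]$ and vanishes at $\gamma_T$.

Let $0<\gamma\le\gamma_T$ and $0\le\beta\le\gamma$, with $\beta<\gamma_T$. We put $q=\Delta(\gamma)/\Delta(\beta)$ and

$$\begin{aligned}K&=\sqrt q\left[\frac{\cos\beta}{\cos\gamma}P_0+\frac{\sin\beta}{\sin\gamma}(I-P_0)\right],\\ L&=\sqrt{1-q}\left[\frac{\sqrt\lambda}{\cos\gamma}P_0+\frac{\sqrt{1-\lambda}}{\sin\gamma}(I-P_0)\right].\end{aligned} \tag{30}$$

Both operators are linear combinations of $I$ and $W$ and require no call. The definition of $q$ is equivalent to $q\cos^2\beta+(1-q)\lambda=\cos^2\gamma$, which implies $K^\dagger K+L^\dagger L=I$. Moreover, $K|\gamma\rangle=\sqrt q\,|\beta\rangle$ and $L|\gamma\rangle=\sqrt{1-q}\,|T\rangle$. The measurement thus either delivers $|T\rangle$, with no need for verification, or sets the angle back to $\beta$.

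Suppose first that only $k\ge1$ calls are available, with $k\theta\le\gamma_T$. We apply Eq. (30) to $G^k|\phi_0\rangle$ with $\beta=0$. A certified target is obtained with probability

$$p_k=\frac{\sin^2k\theta}{1-\lambda}=4\lambda f_k^2. \tag{31}$$

For $k=1$ the successful branch is precisely the additive form $(I-U)|\phi_0\rangle=2\sqrt\lambda\,|T\rangle$. For $M=1$ this procedure is an unambiguous discrimination of Grover oracles, a problem treated in Ref. [17].

Suppose next that the search continues until it succeeds. Following the idea of Ref. [11], we hold the state where an iteration is most productive, but we use the measurement (30) to do so. We choose

$$\beta=\min\Big\{\frac\pi4-\frac\theta2,\ \frac\pi2-\frac{3\theta}2\Big\},\qquad k=\Big\lceil\frac\beta\theta\Big\rceil,\qquad \kappa=\Delta(\beta)-\Delta(\beta+\theta). \tag{32}$$

Explicitly, $\kappa=\sin\theta\sin(2\beta+\theta)$. This equals $\sin\theta$ for $\theta\le\pi/4$ and $\sin\theta\sin2\theta$ for $\pi/4<\theta<\pi/3$.

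We apply $G^k$ and measure so as to return to the angle $\beta$. After each failure we apply $G$ once and again measure so as to return to $\beta$. These measurements exist because $\beta\le k\theta<\beta+\theta\le\gamma_T$. The first fails with probability $\Delta(k\theta)/\Delta(\beta)$, and each later one succeeds with probability $\kappa/\Delta(\beta)$. For every set of $M$ targets the load is therefore

$$Q_{\min}(\lambda)=k+\frac{\cos^2k\theta-\lambda}{\kappa}. \tag{33}$$

For small $\lambda$ we have $|k\theta-\pi/4|\le\theta/2$, and expansion gives $Q_{\min}=(\pi/8+1/4)/\sqrt\lambda+O(\sqrt\lambda)$.

### B. Optimality of the construction

We now show that no algorithm improves on Eq. (31) or Eq. (33), even on average over the target sets. We follow all inputs simultaneously, as in the adversary method [18], and we measure progress by an angle, as in Refs. [6,7]. What has to be added is the effect of stopping.

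Let $\mathbb E$ be the uniform average over sets of $M$ targets, and let $S_t=\mathbb E\|\psi_t^x\|^2$. We define angles in $[0,\pi/2]$ by

$$\|\mathbb E\,\psi^x_t\|^2=S_t\cos^2\gamma_t,\qquad\|\mathbb E\,O_x\psi_t^x\|^2=S_t\cos^2\gamma_t'. \tag{34}$$

Initially $S_0=1$ and $\gamma_0=0$. If $S_t=0$, we set both angles equal to zero.

In the real Hilbert space of families indexed by $x$, averaging is the orthogonal projection on the constant families. Thus $\gamma_t$ is the angle between $\psi_t^x$ and a nearest constant unit vector $\xi$. A call preserves angles, and by Eq. (7) it turns $\xi$ through at most $\theta$. The triangle inequality gives

$$\gamma_t'\le\gamma_t+\theta. \tag{35}$$

Certainty means that $\zeta^x_{t+1,i}=x_i\zeta^x_{t+1,i}$. The Schwarz inequality then gives $\|\mathbb E\,\zeta^x_{t+1,i}\|^2\le\lambda\,\mathbb E\|\zeta^x_{t+1,i}\|^2$. Since $K^{(t)}$ and $L_i^{(t)}$ commute with averaging, we have

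$$S_t\cos^2\gamma_t'\le S_{t+1}\cos^2\gamma_{t+1}+\lambda(S_t-S_{t+1}),$$

which is the same as

$$S_t\,\Delta(\gamma_t')\le S_{t+1}\,\Delta(\gamma_{t+1}). \tag{36}$$

First consider an algorithm with at most $k$ calls, where $k\theta\le\gamma_T$, that may report failure but never gives a wrong answer. We may postpone its answers until after the $k$th call. Then $S_{k-1}=1$ and $\gamma'_{k-1}\le k\theta$. Equation (36) gives $\Delta(k\theta)\le(1-\lambda)S_k$, where $S_k$ is the failure probability. Hence $1-S_k\le p_k$, and Eq. (31) is optimal.

Next we turn to the load, with $\beta$, $k$ and $\kappa$ as in Eq. (32). Let $\Delta_+(\gamma)$ equal $\Delta(\gamma)$ for $0\le\gamma\le\gamma_T$ and zero for larger $\gamma$, and put

$$H(\gamma)=\Delta_+(\gamma)-\Delta_+(\gamma+\theta).$$

On $[0,\gamma_T-\theta]$ we have $H=\sin\theta\sin(2\gamma+\theta)$, which is largest at $\beta$. Beyond this interval $H$ does not increase. Hence $H\le\kappa$ everywhere.

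Let $E(\gamma)=\kappa-H(\gamma)$ for $\gamma<\beta$ and $E(\gamma)=0$ otherwise, and define

$$Y(\gamma)=\frac1\kappa\Big[\Delta_+(\gamma)+\sum_{j\ge0}E(\gamma+j\theta)\Big]. \tag{37}$$

Then

$$Y(\gamma)-Y(\gamma+\theta)=\frac{H(\gamma)+E(\gamma)}\kappa\le1, \tag{38}$$

with equality for $\gamma<\beta$. In particular $Y(0)=k+Y(k\theta)=Q_{\min}$.

We need to know that $Y/\Delta$ is nonincreasing on $[0,\gamma_T)$. Put $\beta'=\pi/2-\theta-\beta$, so that $\beta'\ge\beta$. Wherever $\gamma+j\theta<\beta$,

$$\frac{E(\gamma+j\theta)}{\Delta(\gamma)}=2\sin\theta\;\frac{\sin(\beta-j\theta-\gamma)}{\cos(\gamma+\theta/2)}\;\frac{\sin(\beta'-j\theta-\gamma)}{\cos(\gamma-\theta/2)}. \tag{39}$$

Each fraction has the form $\sin(\omega-\gamma)/\cos(\gamma\pm\theta/2)$ with $\gamma<\omega<\pi/2-\theta$. It is positive, and its derivative $-\cos(\omega\pm\theta/2)/\cos^2(\gamma\pm\theta/2)$ is negative. Each term (39) therefore decreases to zero and then stays zero, which proves the assertion. It follows that $Y$, which vanishes for $\gamma\ge\gamma_T$, is also nonincreasing.

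If $S_t\Delta(\gamma_t')>0$, Eq. (36) and $S_{t+1}\le S_t$ imply $\gamma_{t+1}\le\gamma_t'$. The monotonicity of $Y/\Delta$ and Eq. (36) then give

$$S_tY(\gamma_t')\le S_{t+1}Y(\gamma_{t+1}).$$

In the remaining case the left-hand side is zero, and the inequality still holds. With Eqs. (38) and (35) we obtain

$$S_tY(\gamma_t)\le S_t+S_tY(\gamma_t')\le S_t+S_{t+1}Y(\gamma_{t+1}). \tag{40}$$

If the load is finite, then $S_t\to0$, and the sum of Eq. (40) over $t$ gives $Q_M\ge Y(0)=Q_{\min}$. Equation (33) is thus the exact minimum.

## V. SUMMARY AND DISCUSSION

We have extended the additive decomposition of the Grover iteration to a search damped by a matrix, Eq. (12), and have used it to bound the mean number of oracle calls for every $\lambda$. For unknown $\lambda$, two interfering components lower the leading coefficient from about 1.009 to less than 1.0032, and no algorithm can lower it below 1. For known $\lambda$, Eq. (33) is the exact minimum load, and Eq. (31) is the exact limit on a shortcut with a fixed number of calls. At leading order, ignorance of $\lambda$ therefore costs a factor between 1.55 and 1.57.

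The search of Sec. III A returns a uniformly distributed target, so it can be used in the minimum-finding algorithm of Dürr and Høyer [19]. Among $N$ distinct values, the one with exactly $M$ smaller values serves as their threshold with probability $1/(M+1)$. Since $\sum_{M\ge1}[(M+1)\sqrt M]^{-1}=1.8600\ldots$, Eq. (20) shows that the minimum is reached after at most $1.87\sqrt N+3\ln N$ calls to the comparison oracle on average. The coefficient reported in Ref. [12] is 2.1094.

Our results on the load concern the mean number of calls to a noiseless oracle when a target exists. They do not reduce the worst-case number of calls, and they do not count the other gates. We have not determined where $C_{\rm opt}$ lies within the interval (28), and we do not claim that the choice (18) is optimal.

## APPENDIX A: AN ILLUSTRATION OF THE SEARCH WITH MINIMUM LOAD

We take $N=8$ and $M=1$, the example of Ref. [4], for which the exact search uses two calls. Here $\cos\theta=3/4$, $\sin\theta=\sqrt7/4$, $\beta=\pi/4-\theta/2$ and $k=1$. Equation (29) gives

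$$\Delta(\theta)=\frac7{16},\qquad\Delta(\beta)=\frac{3+\sqrt7}8,\qquad\Delta(\beta+\theta)=\frac{3-\sqrt7}8. \tag{A1}$$

The search continues after the first call with probability $7(3-\sqrt7)/4\simeq0.620$. After each later call it continues with probability $8-3\sqrt7\simeq0.063$. Its load is

$$Q_{\min}=1+\frac{\sqrt7}4\simeq1.661. \tag{A2}$$

If only one call is permitted, the largest probability of a certified target is $p_1=1/2$.

## APPENDIX B: DAMPING WITH A SINGLE COMPONENT

For $m=1$ we have $\eta_k=k/(k+2\nu)$, and Eq. (15) is a beta integral,

$$C_\nu=\frac{2\nu\sqrt\pi}{4\nu-1}\,\frac{\Gamma(\nu+\frac12)^2\,\Gamma(2\nu-1)}{\Gamma(\nu)^2\,\Gamma(2\nu-\frac12)}. \tag{B1}$$

This is the coefficient $C(b)/2$, with $b=4\nu$, that was derived in Ref. [11] by a Fourier analysis of the continuum limit.

We first show that $C_\nu>1.0037$ for all $\nu>1/2$. Let $\rho_*=2/[\pi(1+y^2)]$, which is a probability density on $[-1,1]$. Let $\delta_l=\int\mathcal P_l\,(\rho_\nu-\rho_*)\,dy$, where $\mathcal P_l$ is the Legendre polynomial. Expansion of the square and Bessel's inequality give

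$$C_\nu-1=\frac\pi2\int(1+y^2)(\rho_\nu-\rho_*)^2dy\ \ge\ \frac\pi4\left(5\delta_2^2+9\delta_4^2\right). \tag{B2}$$

The even moments of $\rho_\nu$ are

$$\mu_j=\int y^{2j}\rho_\nu\,dy=\prod_{l=1}^j\frac{2l-1}{2l+2\nu-1}.$$

In terms of $\mu_1$ we find

$$\delta_2=\frac32\Big(\mu_1+1-\frac4\pi\Big),\qquad \delta_4=\frac{3(1-3\mu_1)(1-5\mu_1)}{8(1+2\mu_1)}-\Big(\frac{17}2-\frac{80}{3\pi}\Big). \tag{B3}$$

If $\mu_1$ lies outside $[0.25,0.30]$, then $|\delta_2|>0.034$. Inside this interval $(1-3\mu_1)(1-5\mu_1)\le-0.05$, and hence $\delta_4<-0.023$. In both cases Eq. (B2) gives $C_\nu>1.0037>38\pi/119$.

A single component is nevertheless useful when $\lambda$ is not small, because the additive constant in Eq. (20) can then be reduced. Set $\eta_0=0$. As observed by Mizel [9], one call can apply to an ancilla qubit, on the targets only, the reflection that takes $|0\rangle$ to $-\eta_k|0\rangle+\sqrt{1-\eta_k^2}\,|1\rangle$. We make this call for $k=0,1,\dots$ and measure the ancilla each time. On outcome 1 we stop, and on outcome 0 we apply $W$.

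The surviving branch is multiplied at each step by $G[I-(1-\eta_k)P_T]$. After the first call it is $\sqrt{1-\lambda}\,G|R\rangle$. It then follows the recursion of Sec. II B, with $|R\rangle$ and $|T\rangle$ in place of $|\phi_0\rangle$ and $|\phi_\perp\rangle$. Therefore $Q=1+(1-\lambda)\Sigma(\theta)$.

The kernel $B_s-B_1$ is nonnegative and has the integral $\pi/s-\pi$. The argument following Eq. (17) thus gives

$$\Sigma(\theta)\le\Sigma(\pi/2)+2C_\nu\Big(\frac1s-1\Big),\qquad \Sigma(\pi/2)=1+2\sum_{j\ge1}\mu_j^2, \tag{B4}$$

where the second relation is Eq. (16) with $z=iy$.

For $\nu=5/4$ we have $C_\nu=\frac{5\pi}{16}[\Gamma(\frac74)/\Gamma(\frac54)]^2<1.01$ and $\mu_j\le6/[7(2j+1)]$. Hence $\Sigma(\pi/2)\le1+\frac{72}{49}(\frac{\pi^2}8-1)<1.35$, and

$$Q\le1.01\sqrt{\frac{1-\lambda}\lambda}+\frac{1+2\lambda}3. \tag{B5}$$

Put $r=\sqrt\lambda\le1/2$. The right-hand side multiplied by $r$ has a derivative of at least $2r^2-1.17r+1/3>0$, so it is largest at $r=1/2$. Consequently $Q<1.125/\sqrt\lambda$ throughout $\lambda\le1/4$, which improves on the coefficient 1.1676 reported for this range in Ref. [12].
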